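\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cores}{cores}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nm}{\mathfrak{N}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\pf}{\mathfrak{p}}
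\newcommand{\cf}{\mathfrak{c}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\rs}{\mathsf{r}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Equidistribution of closed points on conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
Let $S$ be any conic bundle surface over $\Q$, with $r$ singular fibres, and let $n\ge\max\{2,\lfloor r/2\rfloor\}$. We prove Peyre's asymptotic formula and equidistribution in the Brauer--Manin set for the Hilbert scheme of $n$ points on $S$, in a full-dimensional cone of heights. This gives the lower bound in Manin's conjecture outside every thin set. It applies to quadratic points on every smooth cubic surface with a rational line, and to points of each degree $n\ge3$ on every del Pezzo surface with a conic bundle structure.
\end{abstract}

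\maketitle
\tableofcontents

\section{Introduction}

How are the points of a given degree distributed on a geometrically rational surface?

\smallskip

In degree one, the conjectures of Manin~\cite{FMT89} and Peyre~\cite{Pey95} predict both the number of points of bounded height and their limit distribution among the adelic points. Bernert, Derenthal and Wilsch~\cite{BDW26} confirmed both predictions for split quintic del Pezzo surfaces, and Heath-Brown and Loughran~\cite{HBL25} for a class of non-split ones with a conic bundle structure. These surfaces are rational over the ground field, so the Brauer group plays no role.

A conic bundle with four or more singular fibres can be irrational and can have a Brauer--Manin obstruction. Counting its rational points leads to divisor sums over a binary form whose degree is the number of singular fibres. For a general cubic surface containing a line, this form is an irreducible quintic, and even the expected lower bound is unknown.

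The qualitative theory avoids this difficulty by passing to points of higher degree: Salberger~\cite{Sal88} proved that the Brauer--Manin obstruction governs zero-cycles on all conic bundles. We prove a quantitative counterpart of his theorem, with no restriction on the number or the arithmetic of the singular fibres.

\subsection{From rational points to closed points}

Let $S$ be a smooth projective surface over $\Q$ with a morphism $\pi\colon S\to\PP^1$ whose fibres are plane conics. Suppose that $r\ge1$ geometric fibres are singular. Fix a coordinate $t$ on $\PP^1$ in which they lie over algebraic integers. Choose one such integer $\alpha_i$ in each Galois orbit, and put $L_i=\Q(\alpha_i)$ and $r_i=[L_i:\Q]$. The two lines over $\alpha_i$ are defined over a field $L_i(\sqrt{a_i})$, and we call $i$ \emph{split} if $a_i$ is a square. If $k$ indices are split, then $\Pic S$ has rank $\rho=k+2$. Put $\kappa=\prod_{i\text{ split}}r_i$. Let $\iota=2$ if all indices are split, and $\iota=1$ otherwise.

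For $n\ge2$, closed points of degree $n$ on $S$ are rational points on $X=\Hilb^nS$. By Fogarty's theorems~\cite{Fog68,Fog73}, this is a smooth projective variety of dimension $2n$ with $\Pic\overline X=\Pic\overline S\oplus\Z$. An adelic metric on its anticanonical bundle defines a height $H$ and a Tamagawa measure $\tau_H$ on $X(\A)$. When $-K_X$ is big and nef, the Manin--Peyre conjecture predicts
\[
 \alpha(X)\beta(X)\tau_H(X(\A)^{\Br})\,B(\log B)^{\rho}(1+o(1))
\]
points of height at most $B$ outside a thin set. Here $\beta(X)=|H^1(\Q,\Pic\overline X)|$, and $\alpha(X)$ is the volume of a slice of the dual of the effective cone. Peyre~\cite{Pey21} also asks for such formulas when the heights with respect to all line bundles are prescribed.

\subsection{An equidistribution theorem for conic bundles}

Let $V\subset X(\Q)$ be the set of closed points $P$ of degree $n$ on smooth fibres of $\pi$ with $\Q(\pi(P))=\Q(P)$. Let $T(P)$ be the Mahler measure of the primitive minimal polynomial of $\pi(P)$, let $D(P)$ be the absolute discriminant of $\Q(P)$, and put
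\[
 J(P)=T(P)^{n-1}D(P)^{-1/2}.
\]
Then $J(P)\gg1$. For $\theta,\delta>0$, define
\[
 V_{\theta,\delta}=\{P\in V: T(P)\le H(P)^\theta,\ J(P)\le T(P)^\delta\},
 \qquad
 \alpha_{\theta,\delta}=\frac{\kappa\delta\theta^\rho}{\iota\rho}.
\]

\begin{theorem}\label{thm:main}
Let $n\ge\max\{2,\lfloor r/2\rfloor\}$. There is a $\theta_0>0$, depending only on $\pi$ and $n$, with the following property. For $0<\theta,\delta\le\theta_0$, every anticanonical height $H$ on $X$, and every continuous function $\varphi$ on $X(\A)$, we have
\[
 \sum_{\substack{P\in V_{\theta,\delta}\\ H(P)\le B}}\varphi(P)
 =\Big(\alpha_{\theta,\delta}\,\beta(X)\int_{X(\A)^{\Br}}\varphi\dd\tau_H+o(1)\Big)B(\log B)^\rho
\]
as $B\to\infty$. In particular, if $X(\A)^{\Br}\ne\emptyset$, then $V_{\theta,\delta}$ is equidistributed in $X(\A)^{\Br}$ with respect to the normalized Tamagawa measure.
\end{theorem}

\begin{remark}
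The constant $\alpha_{\theta,\delta}$ is Peyre's volume for a smaller cone. Let $F$ be the divisor of subschemes meeting a fixed fibre, and $\Xi$ that of subschemes with two points in a common fibre. For split $i$, let $E_i$ be the divisor of subschemes meeting a fixed component of the fibre over the closed point $\alpha_i$. Together with $K_X$, these span a subgroup of index $\iota$ in the Galois invariants of $\Pic\overline X$. The function $T$ is a height for $F$, and $J$ stands in for a height for $\Xi$. In the dual coordinates, $\iota\alpha_{\theta,\delta}$ is the volume of the polytope
\[
 0\le x_F\le\theta,\qquad 0\le x_\Xi\le\delta x_F,\qquad 0\le x_{E_i}\le r_ix_F .
\]
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} falls short of Manin's conjecture for $X$. It accounts for a positive proportion of the predicted points, but gives no upper bound outside $V_{\theta,\delta}$, and our $\theta_0$ is small. It does not count the rational points of $S$ itself.
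\end{remark}

\subsection{Applications to lower bounds}

\begin{cor}\label{cor:lower}
Let $n\ge\max\{2,\lfloor r/2\rfloor\}$, and assume that $X(\A)^{\Br}\neq\emptyset$, as is always the case if $n$ is even or $S(\Q)\ne\emptyset$. For every thin set $\mathcal Z\subset X(\Q)$ and every open set $\mathcal W\subset X(\A)$ meeting $X(\A)^{\Br}$, we have
\[
 |\{P\in (V\cap \mathcal W)\setminus \mathcal Z: H(P)\le B\}|\gg B(\log B)^{\operatorname{rk}\Pic X-1}
\]
for all large $B$.
\end{cor}

If $S$ is a del Pezzo surface of degree $d$, then $r=8-d$, and $-K_X$ is big and nef.

\begin{cor}\label{cor:dp}
The lower bound in Manin's conjecture for $\Hilb^nS$ holds outside every thin set
\begin{enumerate}
\item for all $n\ge2$, if $S$ is a smooth cubic surface over $\Q$ containing a rational line;
\item for all $n\ge3$ with $\Hilb^n(S)(\Q)\ne\emptyset$, if $S$ is a del Pezzo surface of degree at most $7$ with a conic bundle structure over $\Q$.
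\end{enumerate}
\end{cor}

\subsection{Other approaches to points of fixed degree}

Schmidt~\cite{Sch95} counted quadratic points on projective spaces. Le Rudulier~\cite{LR14} proved the Manin--Peyre conjecture for the Hilbert squares of $\PP^2$ and $\PP^1\times\PP^1$. Balestrieri, Destagnol, Lyczak, Park and Rome~\cite{BDLPR25} did so for a family of quadric surfaces, and they related the Tamagawa number of a Hilbert square to a sum over quadratic fields. That strategy counts all points of the surface over each field, so it needs Manin's conjecture for the surface, uniformly in the field.

We only count points on conics. Summing the Peyre constants of the fibres is the method of Frei, Loughran and Sofos~\cite{FLS18} for $n=1$. Over $\Q$, they obtain the expected lower bound when the non-split fibres have total degree at most three. Salberger's idea of replacing rational points of the base by polynomials of degree $n$ turns their binary form into a product of $r$ linear forms in $n+1$ variables. A lattice point argument in the style of Daniel~\cite{Dan99} then works for $r<2n+2$. This is also the range in which Colliot-Th\'el\`ene and Coray~\cite{CTC79} showed that zero-cycles of degree $n$ are equivalent to effective ones.

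The price is that the field of definition varies. Its discriminant produces the extra factor $\log B$, and we control it with the squarefree sieve of Bhargava, Shankar and Wang~\cite{BSW22}. For the residue of its zeta function, we use a theorem of Lemke Oliver, Thorner and Zaman~\cite{LTZ24}.

\subsection{Structure of the article}

Section~\ref{sec:geometry} describes the Brauer group and the Tamagawa measure of $X$ through a fibration $X\to\PP^n$. Section~\ref{sec:fibre} counts points on a single fibre, and Section~\ref{sec:sum} sums the leading constants. The main results are deduced in Section~\ref{sec:end}.

\subsection{Notation and conventions}

We write $\Nm$ for absolute norms and $|\cdot|$ for the maximum norm. The letters $c$ and $C$ denote small and large positive constants, which may change from line to line and depend only on $\pi$ and $n$. Implied constants may also depend on $\epsilon>0$ and on the test functions. Products over primes are taken in increasing order.

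An \'etale $\Q_v$-algebra with basis $b$ carries the Haar measure $|\operatorname{disc}b|_v^{1/2}\prod\mathrm{d}x_j$. For a number field $K$, let $D_K$ be the absolute discriminant, $\gamma_K$ the residue of $\zeta_K$ at $1$, and $\zeta_{K,p}$ the Euler factor above $p$. The residue field at a finite place $w$ has $q_w$ elements.

\section{The Hilbert scheme as a fibration}\label{sec:geometry}

\subsection{Polynomials}

We identify $\Sym^n\PP^1$ with the space $\PP^n$ of polynomials $g=g_0+\dots+g_nt^n$ up to scalars, regarded as binary forms of degree $n$. Then $\pi$ induces $\nu\colon X\to\PP^n$. Let $\Delta(g)$ be the discriminant, and put
\[
 R(g)=\prod_iN_{L_i/\Q}\,g(\alpha_i),\qquad U=\{\Delta R\neq0\}\subset\PP^n .
\]
The forms $\Delta$ and $R$ are squarefree, of degrees $2n-2$ and $r$. The zero scheme of $g\in U$ is the spectrum of an \'etale algebra $K_g$, with a tautological point $z\in\PP^1(K_g)$. The fibre $\nu^{-1}(g)$ is the Weil restriction of the smooth conic $C_g=\pi^{-1}(z)$.

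Let $M_v(g)$ be the Mahler measure for $v=\infty$ and the Gauss norm for finite $v$, and put $J_v=M_v^{n-1}|\Delta|_v^{-1/2}$. For $g\in\Z_p^{n+1}$ with $\Delta R\ne0$, put $j_p=v_p(\Delta R)$. If $g$ is primitive, define the power $I_p$ of $p$ by
\[
 v_p(\Delta)=2v_p(I_p)+v_p(\operatorname{disc}K_g),
\]
and otherwise put $I_p=1$. For integral $g$, let $I=\prod_pI_p$. If $P\in V$ lies over the primitive polynomial $g$, then
\[
 T(P)=M_\infty(g),\qquad J(P)=J_\infty(g)I(g).
\]

After a unimodular substitution, $\Delta R$ contains a pure power of a variable. Konyagin's bound for roots of polynomial congruences~\cite{Kon79} therefore gives
\begin{equation}\label{eq:konyagin}
 |\{g\bmod m: m\mid\Delta(g)R(g)\}|\ll m^{n+1-c_1}
\end{equation}
for all $m\ge 1$, with $c_1=c_1(n,r)>0$.

\subsection{The Brauer group}

Throughout, $e=(e_i)$ denotes a vector in $\{0,1\}$ indexed by the non-split $i$. Put $a_e=\prod_i N_{L_i/\Q}(a_i)^{e_i}$, and let $E$ be the group of those $e$ for which $a_e$ is a square. Then $H^1(\Q,\Pic\overline S)$ is the quotient of $E$ by $(1,\dots,1)$; see \cite[\S11.3]{CTS21}. Hence
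\begin{equation}\label{eq:beta}
 |E|=2\beta(X)/\iota .
\end{equation}
For $e\in E$, let $\mathcal A_e=\sum_ie_i\cores_{L_i/\Q}(a_i,g(\alpha_i)/g_n)\in\Br\Q(\PP^n)$.

\begin{lemma}\label{lem:brauer}
The classes $\nu^*\mathcal A_e$ lie in $\Br X$ and generate it modulo constants.
\end{lemma}

\begin{proof}
The class $\mathcal A_e$ has residue $a_i^{e_i}$ along $N_{L_i/\Q}\,g(\alpha_i)=0$ and no other residues. The non-reduced subschemes form an irreducible divisor in $X$, which does not lie over $R=0$. Away from it, $X$ is covered \'etale-locally by $S^n$. So the generic point of a prime divisor over $N_{L_i/\Q}\,g(\alpha_i)=0$ has exactly one point on a singular fibre, and this point lies on just one of the two lines. Its residue field thus contains $L_i(\sqrt{a_i})$, and $\nu^*\mathcal A_e\in\Br X$ by purity.

The Galois invariants of the geometric Picard group of the generic fibre of $\nu$ are generated by half the anticanonical class. Hence the kernel of $\Br\Q(\PP^n)\to\Br\Q(X)$ has order at most $2$. The residues show that the $\mathcal A_e$ are distinct modulo constants, so the kernel of $E\to\Br X/\Br\Q$ also has order at most $2$. As $\overline X$ is rational, the target has order $\beta(X)$. Surjectivity follows from \eqref{eq:beta} if $\iota=1$, and from $\beta(X)=1$ if $\iota=2$.
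\end{proof}

For every $e$, define a product of Hilbert symbols
\[
 \varepsilon_{e,v}(g)=\prod_i\prod_{w\mid v}(a_i,g(\alpha_i))_w^{e_i},
\]
where $w$ runs over places of $L_i$. Then $\varepsilon_{e,v}(\lambda g)=(a_e,\lambda)_v\,\varepsilon_{e,v}(g)$. For $e\in E$, this sign is the local invariant of $\mathcal A_e$ at $g$.

\subsection{Heights and measures}

Write $\pi_*\omega_{S/\PP^1}^{-1}=\bigoplus_{j=0}^2\mathcal O(b_j)$. Over the affine line, $S$ is then given by a quadratic form in $x_0,x_1,x_2$ with coefficients in $\Z[t]$. Maximum norms define adelic metrics on $\omega_{S/\PP^1}^{-1}$ and $\omega_{\PP^1}^{-1}$, hence on $\omega_S^{-1}$. The Hilbert--Chow morphism $X\to\Sym^nS$ is crepant, so the product metric on $S^n$ induces one on $\omega_X^{-1}$. For $P\in V$, the resulting height is
\begin{equation}\label{eq:height}
 H_0(P)=T(P)^2\prod_w\max_j\big(\max\{1,|z|_w\}^{b_j}|x_j|_w\big),
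\end{equation}
where $w$ runs over the places of $\Q(P)$. Its Tamagawa measure is $\tau=\tau_\infty\times\prod_p(1-1/p)^{\rho+1}\tau_p$.

Let $N$ be the product of all primes up to a sufficiently large bound. In particular, for $p\nmid N$, the conic bundle and $X$ have good reduction, the conjugates of the $\alpha_i$ are distinct modulo $p$, the $a_i$ are units above $p$, and our metrics are the model metrics.

Until Section~\ref{sec:final}, fix $\varphi=\prod_v\varphi_v$, where $\varphi_v\colon X(\Q_v)\to[0,1]$ is pulled back from $\Sym^nS(\Q_v)$. We take $\varphi_\infty$ smooth with respect to a projective embedding of $\Sym^nS$, each $\varphi_p$ locally constant, and $\varphi_p=1$ for $p\nmid N$.

For $g\in U(\Q_v)$, write $K_g=\prod_wK_w$. The metric on $\omega_{S/\PP^1}^{-1}$ gives a measure $\mu$ on $C_g(K_g)=\prod_wC_g(K_w)$. Put
\[
 f_v(g)=J_v(g)\int_{C_g(K_g)}\varphi_v\dd\mu .
\]
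We regard $f_p$ as a function on $\Z_p^{n+1}$ that vanishes on imprimitive vectors.

\begin{lemma}\label{lem:measure}
For bounded measurable functions $h$ on $\PP^n(\Q_v)$ and $T>0$, we have
\begin{align*}
 \int_{\Z_p^{n+1}}hf_p\dd g&=\Big(1-\frac1p\Big)\int(h\circ\nu)\varphi_p\dd\tau_p,\\
 \int_{T<M_\infty\le2T}hf_\infty M_\infty^{-n-1}\dd g&=2\log2\int(h\circ\nu)\varphi_\infty\dd\tau_\infty .
\end{align*}
\end{lemma}

\begin{proof}
Fix an \'etale $\Q_v$-algebra $K$ of degree $n$. Over $U$, the map $S(K)\to X(\Q_v)$ is a covering of degree $|\Aut K|$ of the locus where $K_g\cong K$. Over an algebraic closure, it becomes $S^n\dashrightarrow X$. For each of two local coordinates on $S$, passing from a basis $b$ of $K$ to the product coordinates has determinant $(\operatorname{disc}b)^{1/2}$. So $\tau_v$ pulls back to
\[
 \mathrm{d}\mu\cdot\prod_w\max\{1,|z|_w\}^{-2}\dd z=\mathrm{d}\mu\cdot M_v(g)^{-2}\dd z,
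\]
where $g$ is the characteristic polynomial of $z\in K$.

The map $z\mapsto g$ is a covering of the same degree. Its Jacobian is a Vandermonde determinant, so
\begin{equation}\label{eq:jacobian}
 \mathrm{d}g_0\cdots\mathrm{d}g_{n-1}=|\Delta(g)|_v^{1/2}\dd z .
\end{equation}
Thus $\nu_*(\varphi_v\tau_v)$ has density $f_vM_v^{-n-1}$ on monic polynomials. Integrating over scalar multiples gives both formulas.
\end{proof}

\subsection{Local densities}

Let $\chi_i$ be the ideal character of $L_i(\sqrt{a_i})/L_i$. For $p\nmid N$, put
\[
 \rs_p(g)=\prod_i\prod_{\pf\mid p}\sum_{j=0}^{v_\pf(g(\alpha_i))}\chi_i(\pf)^j,
 \qquad
 t_p=\sum_i\sum_{\Nm\pf=p}\chi_i(\pf).
\]
We call $p$ \emph{ordinary} for $g$ if $p\nmid N$, $p^2\nmid\Delta(g)$ and $p^2\nmid R(g)$. In that case $g$ is primitive at $p$ and $I_p=1$. For real $g$, put $\mathcal L=\log(2+M_\infty^r/|R|)$.

\begin{lemma}\label{lem:local}
\leavevmode
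\begin{enumerate}
\item We have $f_\infty\ll J_\infty\mathcal L^n$, and $f_p\ll I_p(1+j_p)^n$ uniformly in $p$. The function $J_\infty\mathcal L^{n+1}$ is locally integrable on $\R^{n+1}\setminus\{0\}$, and $I_p(1+j_p)^{n+1}$ is integrable on $\Z_p^{n+1}$.
\item The function $f_v$ is continuous on $U(\Q_v)$, and locally constant for finite $v$. The values $j_p$ and $I_p$ are constant on the class of $g$ modulo $p^{2j_p(g)+1}$. So are $f_p$ and $\rs_p$ if $p\nmid N$.
\item Let $p\nmid N$. If $f_p(g)\ne0$ or $\rs_p(g)\neq0$, then $\varepsilon_{e,p}(g)=1$ for all $e$. If $p$ is ordinary for $g$, then $f_p(g)=\rs_p(g)\prod_w(1+1/q_w)$, where one factor is omitted if $p\mid R(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For primitive $g$, we have $f_p\le I_p\prod_wm_w$, with equality if $p\nmid N$. Here $m_w$ is the volume of $C_g(K_w)$ when the integers of $K_w$ have measure $1$.

Let $p\nmid N$. Then $q_wm_w$ is the number of smooth rational points in the special fibre of the minimal resolution of the model of $C_g$. If $z$ does not reduce to a conjugate $\alpha$ of some $\alpha_i$, then $m_w=1+1/q_w$. Otherwise $\alpha\in K_w$ by Hensel's lemma, and the special fibre is a chain of $l+1$ lines, where $l=w(z-\alpha)\le nj_p$. If the fibre over $\alpha$ splits over $K_w$, then $m_w=(l+1)(1-1/q_w)+2/q_w$. If it does not, then $m_w=0$ for odd $l$ and $m_w=1+1/q_w$ for even $l$.

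If $\pf$ is the prime corresponding to $\alpha$, then $w$ contributes $l\cdot[\F_w:\F_\pf]$ to $v_\pf(g(\alpha_i))$. This contribution is even if $\chi_i(\pf)=-1$ and $m_w\neq0$. If $v_p(R)=1$, exactly one $w$ contributes, and $m_w=1+\chi_i(\pf)$. This proves (3), and the bound for $f_p$ when $p\nmid N$.

Now let $v\mid N\infty$. Near a node of a singular fibre, $t-\alpha$ is a non-degenerate quadratic form in suitable analytic coordinates. The part of the fibre over $z$ near the node therefore has volume $O(1+|\log|z-\alpha|_w|)$, and the rest has bounded volume. This gives the remaining bounds in (1). The integrability follows from $I_p\le J_p$ and \eqref{eq:jacobian}, since powers of the logarithm of a non-zero polynomial are locally integrable.

Continuity holds since $\nu$ is smooth and proper over $U$. Finally, let $g$ be primitive. In the chordal metric, its roots have distance at least $p^{-j_p}$ from each other and from the conjugates of the $\alpha_i$. By Hensel's lemma, changing $g$ by a multiple of $p^{2j_p+1}$ moves each root by at most $p^{-j_p-1}$, within the field it generates. This preserves $K_g$ and all the distances, which proves (2).
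\end{proof}

For $p\nmid N$, we partition $\Z_p^{n+1}$ into three sets. Let $\mathcal O_p$ consist of the $g$ for which $p$ is ordinary. Let $\mathcal N_p$ consist of the $g$ with $p\nmid R$ and $v_p(\Delta)=2$ whose reduction has exactly $n-1$ distinct roots. Let $\mathcal R_p$ be the rest. Put $f_p^*=(1-1/p)f_p$.

\begin{lemma}\label{lem:integrals}
Uniformly for $p\nmid N$:
\begin{enumerate}
\item $\int_{\mathcal N_p\cup\mathcal R_p}p^{c(1+j_p)}\dd g\ll p^{-3/2}$;
\item $\int\rs_p\dd g=1+t_p/p+O(p^{-3/2})$ and $\int_{\mathcal O_p}(f_p^*-\rs_p)\dd g\ll p^{-2}$;
\item $I_p=p$ on $\mathcal N_p$, and $\int_{\mathcal N_p}f_p^*\dd g=1/p+O(p^{-2})$;
\item $\int_{\mathcal R_p}(1+v_p(R))f_p^*\dd g\ll p^{-5/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Delta$ and $R$ are squarefree, $\mathcal N_p\cup\mathcal R_p$ has measure $O(p^{-2})$. With \eqref{eq:konyagin}, this gives (1).

On $\mathcal O_p$, we have $\rs_p=1+\sum_i\sum_{\Nm\pf=p}\chi_i(\pf)\one_{\pf\mid g(\alpha_i)}$, so the first part of (2) follows from (1). By Lemma~\ref{lem:local}(3), we have $f_p^*-\rs_p\ll1/p$ on $\mathcal O_p$. Outside the set $p\mid\Delta R$ of measure $O(1/p)$, this difference is $(n_p(g)-1)/p+O(p^{-2})$, where $n_p(g)$ counts roots in $\PP^1(\F_p)$. The mean of $n_p$ is $1+O(1/p)$, which completes (2).

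On $\mathcal N_p$, the double root comes from a quadratic factor whose discriminant has valuation $2$. So $K_g$ is unramified, $I_p=p$ and $f_p^*=p+O(1)$. The reductions in question are smooth points of $\Delta=0$, and there are $p^n+O(p^{n-1})$ of them. Hence $\mathcal N_p$ has measure $p^{-2}+O(p^{-3})$, and (3) follows.

The Galois module $\Pic(\overline X)\otimes\Q$ is the sum of $\Q^3$ and the representations induced from the $\chi_i$. By Lemma~\ref{lem:measure} and the Weil conjectures,
\[
 \int f_p^*\dd g=\Big(1-\frac1p\Big)^2\frac{|X(\F_p)|}{p^{2n}}=1+\frac{1+t_p}{p}+O(p^{-3/2}).
\]
Subtracting the contributions of $\mathcal O_p$ and $\mathcal N_p$ leaves $\int_{\mathcal R_p}f_p^*\dd g\ll p^{-3/2}$. On the other hand, $\int v_p(R)^6f_p\dd g\ll1$: by Lemma~\ref{lem:measure}, this is an integral over $X(\Q_p)$, and it becomes a monomial integral on a log resolution of $R\circ\nu=0$, which we may assume to have good reduction at $p$. H\"older's inequality gives (4).
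\end{proof}

\section{Points on a single fibre}\label{sec:fibre}

\subsection{A uniform count on the projective line}

We need Schanuel's theorem~\cite{Sch79} with weights and with polynomial dependence on the field. Averaging over a fundamental domain for the units replaces the subdivision used by Schmidt~\cite{Sch95} and Widmer~\cite{Wid10}. Let $H_K$ be the standard height on $\PP^1(K)$ relative to $K$, and $\tau_K$ the Tamagawa measure of $H_K^2$.

\begin{lemma}\label{lem:schanuel}
Let $K$ be a number field of degree $n$, let $q$ be a positive integer, and let $Q\ge\max\{2,q,D_K\}$. Let $h$ and $\phi$ be functions on $\PP^1(\mathcal O_K/q)\times\PP^1(K\otimes\R)$ with values in $[1/Q,Q]$ and $[0,1]$, both $Q$-Lipschitz in the second variable. For $B\ge1$,
\[
 \sum_{\substack{x\in\PP^1(K)\\ h(x)H_K(x)^2\le B}}\phi(x)=\frac B2\int\frac\phi h\dd\tau_K+O_n(Q^CB^{1-c}).
\]
\end{lemma}

\begin{proof}
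It suffices to show that the sum is a constant times $B$, up to the stated error. Equidistribution on $\PP^1$ over the fixed field $K$ \cite[\S6]{Pey95} then identifies the constant.

Choose representatives $\cf$ of the ideal classes, coprime to $q$. A point is a pair $x\in\cf^2$ generating $\cf$, up to units. Let $\ell(x)$ be the vector $(\log|x_w|)_{w\mid\infty}$ modulo constant vectors. On this quotient space, fix a compactly supported smooth function $\omega\ge0$ of integral $1$, depending only on the signature. If $\mathcal F$ is a fundamental domain for $\ell(\mathcal O_K^\times)$, then $\sum_{u\in\mathcal O_K^\times}\int_{\mathcal F}\omega(\ell(ux)+\lambda)\dd\lambda$ is the number of roots of unity in $K$. We may therefore sum over all generating pairs with the weight $\omega(\ell(x)+\lambda)$ and integrate over $\lambda\in\mathcal F$.

The product of the class number and the regulator is $O(Q)$. So we may fix $\cf$, $\lambda$ and the class of $x$ modulo $q\cf$. Choose $a\in(K\otimes\R)^\times$ with $\ell(a)=\lambda$ and norm $1/\Nm\cf$. The weight of $x$ is $\Phi(B^{-1/2n}ax)$, where
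\[
 \Phi(x)=\omega(\ell(x))\,\phi(x)\,\one\Big[h(x)\prod_{w\mid\infty}|x_w|^{2[K_w:\R]}\le1\Big].
\]
This function is supported in a ball of radius $O(Q^C)$. For $0<\sigma<1$, it lies between two functions with such a support and Lipschitz constant $O((Q/\sigma)^C)$, whose integrals differ by $O(Q^C\sigma)$.

M\"obius inversion over ideals $\ef$ coprime to $q$ removes the condition that $x$ generates $\cf$. Then $ax$ runs over the non-zero points in a coset of $(aq\cf\ef)^2$ in $(a\cf\ef)^2$. Non-zero elements of $a\cf\ef$ have norm at least $\Nm\ef$. By Minkowski's second theorem, all its successive minima are thus $\gg\Nm\ef^{1/n}$ and $\ll Q\Nm\ef^{1/n}$. In particular, only $\Nm\ef\ll Q^CB^{1/2}$ contribute. Compare each sum with the integral, taking $\sigma$ to be a small power of $\Nm\ef^2/B$ when this is less than $1$, and estimating trivially otherwise. The error is $O(Q^C(B/\Nm\ef^2)^{1-c})$. Summing over $\ef$ and completing the main term proves the lemma.
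\end{proof}

\subsection{The count on a conic}

For an irreducible $g\in\Z[t]$ of degree $n$ with $R(g)\ne0$, and $K=K_g$, put
\begin{equation}\label{eq:S}
 \Sf(g)=\gamma_K\prod_p\zeta_{K,p}(1)^{-1}f_p(g).
\end{equation}
Put $\Sf(g)=0$ for all other $g$.

\begin{prop}\label{prop:fibre}
Let $g$ be primitive and irreducible of degree $n$, with $R(g)\neq0$ and $T=M_\infty(g)$. For $B\ge T^2$,
\[
 \sum_{\substack{P\in C_g(K)\\ H_0(P)\le B}}\varphi(P)=\frac{B}{2T^{n+1}}f_\infty(g)\Sf(g)+O(T^CB^{1-c}).
\]
\end{prop}

\begin{proof}
If $C_g(K)=\emptyset$, then some $f_v(g)$ vanishes, by the Hasse principle. Otherwise, note that $D_K\ll T^C$ and that the equation of $C_g$ has height $O(T^C)$. An isotropic quadratic form has a zero whose height is polynomial in these two quantities~\cite{Vaa87}. Projection from this zero parameterizes $C_g$ by $(x_0,x_1,x_2)=(u_0^2,u_0u_1,u_1^2)G$, where $G\in\mathrm{GL}_3(K)$ has entries of height $O(T^C)$.

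By \eqref{eq:height}, we have $H_0=T^2h(u)H_K(u)^2$ for a product $h$ of local factors. Let $q$ be a sufficiently large fixed power of $N$, times a bounded power of a common denominator of $z$, $G$ and $G^{-1}$. Then $h$ and $\varphi$ depend on the finite places only through $u$ modulo $q$, and they satisfy the hypotheses of Lemma~\ref{lem:schanuel} with $Q\ll T^C$. Apply that lemma with $B/T^2$ in place of $B$. Its integral equals $T^{1-n}f_\infty(g)\Sf(g)$, because $\prod_vJ_v(g)=T^{n-1}$.
\end{proof}

\section{Summation over polynomials}\label{sec:sum}

In this section, $T$ is a large parameter.

\subsection{Lattices of polynomials}

Let $\df=(\df_i)$ be a tuple of ideals of the fields $L_i$, coprime to $N$, and put $\Nm\df=\prod_i\Nm\df_i$. Let
\[
 \Lambda_\df=\{g\in\Z^{n+1}:\df_i\mid g(\alpha_i)\text{ for all }i\}.
\]
Write $1/\varrho(\df)$ for its index and $\lambda_1,\dots,\lambda_{n+1}$ for its successive minima, and put
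\[
 \mathcal E(\df)=\sum_{j=0}^n\frac{T^j}{\lambda_1\cdots\lambda_j}.
\]
By \cite[Thm.~1.3]{BW14}, a semi-algebraic set $\Omega\subset[-T,T]^{n+1}$ of bounded complexity contains
\begin{equation}\label{eq:davenport}
 q^{-n-1}\varrho(\df)\vol\Omega+O(\mathcal E(\df))
\end{equation}
points of any coset of $q\Lambda_\df$, uniformly in the integer $q\ge 1$. The next lemma is the only place where we use $n\ge\lfloor r/2\rfloor$.

\begin{lemma}\label{lem:level}
\leavevmode
\begin{enumerate}
\item If $\Nm\df=p$, then $\varrho(\df)=1/p$. Moreover, $\sum_{j\ge2}\sum_{\Nm\df=p^j}\varrho(\df)p^{cj}\ll p^{-3/2}$.
\item Let $\mathcal D$ be the set of $\df$ with $\Nm\df_i\ll T^{r_i/2}$ for all $i$, or the set of $\df$ with $\Nm\df$ squarefull and $\Nm\df_i\ll T^{r_i}$ for all $i$. Then $\sum_{\df\in\mathcal D}\mathcal E(\df)\ll T^{n+1-c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is clear. Let $\Nm\df=p^j$ with $j\ge2$. If $\pf^l\mid\df_i$, the constant polynomials show that $\varrho(\df)\le p^{-l}$, and some $l$ is at least $j/r$. If all exponents are $1$, then $g$ modulo $p$ is divisible by a fixed polynomial of degree $j$, so $\varrho(\df)\le p^{-2}$. Thus $\varrho(\df)\le p^{-\max\{2,j/r\}}$. There are at most $(j+1)^r$ such tuples, which proves (1).

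For (2), let $\gamma=\max\{1/2,r/(2n+2)\}<1$ and $T_1=T^\gamma$. Then
\[
 \mathcal E(\df)\ll(T/T_1)^n\,|\{g\in\Lambda_\df:|g|\le T_1\}|.
\]
We sum over $g$ first. Suppose that the $\alpha_i$ with $g(\alpha_i)=0$ have total degree $s$. There are $O(T_1^{\max\{n+1-s,0\}})$ such $g$. The $\df_i$ with $g(\alpha_i)\ne0$ can be chosen in $O(T^\epsilon)$ ways. The others can be chosen in $O(T^{s/2+\epsilon})$ ways. Indeed, for the second set $\mathcal D$, their total norm is $O(T^s)$ and is a squarefull number times a divisor of the norm of those already chosen. Our choice of $\gamma$ gives $T_1^{\max\{n+1-s,0\}}T^{s/2}\le T_1^{n+1}$. The sum is therefore $O(T^{n+\gamma+\epsilon})$.
\end{proof}

\subsection{Square factors}

For integral $g$ with $\Delta R\neq0$, let $s(g)$ be the product of $p^{1+j_p}$ over the primes that are not ordinary for $g$.

\begin{lemma}\label{lem:tail}
For $1\le M\le T$, there are $O(T^{n+1+\epsilon}M^{-c})$ polynomials with $|g|\le T$, $\Delta R\ne0$ and $s(g)>M$.
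\end{lemma}

\begin{proof}
We may assume that $M$ is large. Since $1+2j\le7\lfloor j/2\rfloor$ for $j\ge2$, either $\Delta(g)$ or $R(g)$ is divisible by $m^2$ for some $m>M_1=M^{1/15}$. Put $M_2=M_1^{c_1/2}$, and let $m_0$ be the product of the primes dividing $m$ but not $N$.

If $m_0\le M_2$, then $m$ has a divisor in $(M_1,NM_1M_2]$ with radical at most $NM_2$. There are $O(M_2T^\epsilon)$ such integers, so \eqref{eq:konyagin} gives the required bound. Assume from now on that $m_0>M_2$.

If $m_0^2\mid R(g)$, let $\df_i$ be the part of $g(\alpha_i)$ supported on $m_0$. Then $\Nm\df$ is squarefull and exceeds $M_2^2$. By \eqref{eq:davenport} and Lemma~\ref{lem:level}, there are $O(T^{n+1}M_2^{-c}+T^{n+1-c})$ such $g$.

Finally, let $m_0^2\mid\Delta(g)$. This congruence has density $O(m_0^{-2+\epsilon})$, so the range $m_0\le T^{1/2}$ contributes $O(T^{n+1+\epsilon}/M_2)$. The number of $g$ for which some squarefree $m_0>T^{1/2}$ occurs is $O(T^{n+1-c})$. For $n\ge3$, this is \cite[Thm.~5]{BSW22}, applied to the strongly or the weakly dividing part of $m_0$, one of which exceeds $T^{1/4}$. For $n=2$, there are $O(T^{3/2})$ possible values of $\Delta=g_1^2-4g_0g_2$, and each is taken $O(T^{1+\epsilon})$ times.
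\end{proof}

\subsection{Divisor sums in progressions}

For $p\nmid N$ and multiples $q$ of $N$, put
\[
 \ell_p=\Big(1-\frac1p\Big)^k\int\rs_p\dd g,\qquad
 \Pi(q)=\prod_{p\mid q}\Big(1-\frac1p\Big)^k\prod_{p\nmid q}\ell_p .
\]
The product converges by Lemma~\ref{lem:integrals}(2), and we may assume $\ell_p\ge1/2$.

From now on, $\Bf\subset[-T,T]^{n+1}$ is a cube on which $|R|\ge\xi T^r$, where $T^{-1/4}\le\xi\le1$. The signs $\varepsilon_{e,\infty}$ are constant on $\Bf$.

\begin{lemma}\label{lem:divisor}
Let $N\mid q$ and $q\le T$. Let $a$ be a class modulo $q$ on which all $\varepsilon_{e,p}$ and all $v_\pf(g(\alpha_i))$ with $\pf\mid p\mid q$ are constant. Assume that the part $R_q$ of $R(g)$ supported on $q$ is at most $T^{1/4}$. Then
\begin{multline*}
 \sum_{\substack{g\in\Bf\\ g\equiv a\bmod q}}\prod_{p\nmid q}\rs_p(g)
 =\frac{\vol\Bf}{q^{n+1}}(\log T)^k\bigg(\kappa\,\Pi(q)\sum_e\varepsilon_{e,\infty}(\Bf)\prod_{p\mid q}\varepsilon_{e,p}(a)\\
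 +O\Big(\frac{(\log\log T)^C\log(2R_q/\xi)}{\log T}\Big)\bigg)+O(T^{n+1-c}).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\mathfrak a_i$ be the part of $g(\alpha_i)$ coprime to $q$, and $X_i=\Nm\mathfrak a_i^{1/2}$. On our class, $X_i^2$ is a constant multiple of $|N_{L_i/\Q}\,g(\alpha_i)|$, and this defines $X_i$ on all of $\Bf$. We have $X_i\gg T^{1/4}$ and
\begin{equation}\label{eq:logX}
 2\log X_i=r_i\log T+O(\log(2R_q/\xi)).
\end{equation}
Fix a smooth non-increasing function $W$ on $\R_{>0}$ with $W(x)+W(1/x)=1$ and $W(x)=0$ for $x\ge2$. Replacing divisors by their complements gives
\[
 \sum_{\df_i\mid\mathfrak a_i}\chi_i(\df_i)=(1+\chi_i(\mathfrak a_i))\sum_{\df_i\mid\mathfrak a_i}\chi_i(\df_i)W(\Nm\df_i/X_i).
\]
By Hilbert reciprocity,
\[
 \prod_i(1+\chi_i(\mathfrak a_i))=2^k\sum_e\varepsilon_{e,\infty}(\Bf)\prod_{p\mid q}\varepsilon_{e,p}(a).
\]

The weight $\prod_iW(\Nm\df_i/X_i)$ is an average of indicator functions of semi-algebraic sets of bounded complexity. By \eqref{eq:davenport} and Lemma~\ref{lem:level}(2), the remaining sum over $g$ and $\df$ is
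\[
 q^{-n-1}\int_\Bf\ \sum_{(\df,q)=1}\varrho(\df)\prod_i\chi_i(\df_i)W(\Nm\df_i/X_i)\dd g+O(T^{n+1-c}).
\]
By Lemma~\ref{lem:level}(1),
\[
 \sum_{(\df,q)=1}\varrho(\df)\prod_i\frac{\chi_i(\df_i)}{\Nm\df_i^{s_i}}=G_q(s)\prod_iL(1+s_i,\chi_i),
\]
where $G_q$ is holomorphic and $O(q^\epsilon)$ when all $\Re s_i\ge-c$. Its derivatives of order at most $k$ at $0$ are $O((\log\log T)^C)$. Apply Mellin inversion to $W$ and move the contours in turn to $\Re s_i=-c$. The Mellin transform of $W$ decays rapidly and has a simple pole at $0$ with residue $1$. So the pole at $s_i=0$ is double for split $i$ and simple otherwise. The inner sum is therefore
\[
 \Pi(q)\prod_{i\text{ split}}\log X_i+O\big((\log T)^{k-1}(\log\log T)^C\big).
\]
Inserting \eqref{eq:logX} completes the proof.
\end{proof}

\subsection{The sum of the leading constants}

We allow more general weights at the primes dividing $N$. For $p\mid N$, let $F_p\ge0$ be a function on $\Z_p^{n+1}$ that is supported on primitive vectors, satisfies $F_p\ll I_p(1+j_p)^n$, and is constant on the class of $g$ modulo $p^{2j_p(g)+O(1)}$. For $p\nmid N$, let $F_p=f_p$. Define $\Sf_F$ by \eqref{eq:S} with $F_p$ in place of $f_p$, and put
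\[
 c_e(F)=\prod_p\Big(1-\frac1p\Big)^{k+2}\int F_p\,\varepsilon_{e,p}\dd g .
\]

\begin{prop}\label{prop:sum}
There is an $\eta=\eta(n,r)\in(0,1/4)$ such that, uniformly for cubes $\Bf$ as above of side at least $T^{1-\eta}$ and for $1\le Z\le T^\eta$,
\[
 \sum_{\substack{g\in\Bf\\ I(g)\le Z}}\Sf_F(g)=\kappa\vol(\Bf)(\log T)^k\Big(\sum_e\varepsilon_{e,\infty}(\Bf)c_e(F)\log Z+o\big(\log(2/\xi)\log T\big)\Big).
\]
\end{prop}

\begin{proof}
We choose $\eta$ last. Errors $O(ZT^{n+1-c})$ are then negligible.

\emph{Step 1: the residue of the zeta function.}
We use the following result from \cite[\S2]{LTZ24}. For every $\epsilon>0$, there is an $A_0=A_0(n,\epsilon)$ such that all but $O(D^\epsilon)$ of the $S_n$-fields $K$ of degree $n$ with $D_K\le D$ satisfy
\[
 \pi_K(x)-\pi_\Q(x)\ll x\exp(-c\sqrt{\log x})\qquad\text{for }x\ge(\log D_K)^{A_0},
\]
with constants depending only on $n$ and $\epsilon$. Here $\pi_K$ counts prime ideals.

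Take $D=T^{2n}$ and $\epsilon=1/(8n)$, so that there are $O(T^{1/4})$ exceptions. A given field arises from $O(T^{2+\epsilon})$ primitive $g$: the ideal of a root is a quotient of two ideals of norm $O(T)$, and it has $O((\log T)^n)$ generators of height $O(T)$. Also, $O(T^{n+1/2}\log T)$ polynomials fail to have Galois group $S_n$~\cite{Coh81}. Put $y=(\log T)^A$ with $A=A_0+1$. By partial summation, all but $O(T^{n+1/2+\epsilon})$ primitive $g$ satisfy
\[
 \gamma_{K}=(1+o(1))\prod_{p\le y}\Big(1-\frac1p\Big)\zeta_{K,p}(1).
\]

Define $\psi_p(g)=\rs_p(g)$ if $p>y$ and $p$ is ordinary for $g$, and $\psi_p(g)=(1-1/p)F_p(g)$ otherwise. By Lemma~\ref{lem:local}(3), for $p>y$,
\[
 \zeta_{K,p}(1)^{-1}F_p=\psi_p\big(1+O(p^{-2}+\one_{p\mid\Delta R}\,p^{-1})\big).
\]
Since $\Delta R$ has $O(\log T)$ prime factors, we get $\Sf_F=(1+o(1))\prod_p\psi_p$ outside the exceptional set. Both sides are always $O(ZT^\epsilon)$ when $I\le Z$. So it suffices to prove the formula for the sum of
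\[
 \Psi(g)=\one[I\le Z]\prod_p\psi_p(g)
\]
over $g\in\Bf$ with $\Delta\ne0$.

\emph{Step 2: expansion and truncation.}
Let $d$ and $u$ run over squarefree integers coprime to $N$, and put
\[
 U_d=\sum_{u\mid d}\mu(d/u)\,\one\Big[\prod_{p\mid Nu}I_p\le Z\Big]\prod_{p\mid Nu}\psi_p\prod_{p\mid d/u}\rs_p,
 \qquad s_d=\prod_{p\mid Nd}p^{1+j_p}.
\]
These are functions on $\prod_{p\mid Nd}\Z_p^{n+1}$. If $p\mid d$ is ordinary, then $U_d$ has the factor $\psi_p-\rs_p$, which vanishes for $p>y$ and is $O(1/p)$ otherwise. Hence
\begin{equation}\label{eq:Ubound}
 U_d\ll Z\prod_{\substack{p\mid Nd\\ \text{not ordinary}}}C(1+j_p)^C\prod_{\substack{p\mid d\\ \text{ordinary}}}\frac{C\,\one_{p\le y}}p .
\end{equation}
M\"obius inversion gives $\Psi=\sum_dU_d\prod_{p\nmid Nd}\rs_p$, and the sum is finite for each $g$.

Let $Q$ be a small fixed power of $T$. We claim that the terms with $s_d>Q$ are negligible. Write $d=d_1d_2$, where $d_2$ collects the ordinary primes. For each $g$, there are $O(T^\epsilon)$ choices of $d_1$, and the term is $O(ZT^\epsilon\prod_{p\mid d_2}C\one_{p\le y}/p)$. As $s_d\le s(g)d_2^3$, either $s(g)>Q^{1/2}$ or $d_2>Q^{1/6}$. Moreover,
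\begin{equation}\label{eq:rankin}
 \prod_{p\le y}\big(1+Cp^{-1+1/(2A)}\big)\ll T^\epsilon .
\end{equation}
So Lemma~\ref{lem:tail} handles the first case and Rankin's trick the second. The total is $O(ZT^{n+1+\epsilon}Q^{-c})$.

\emph{Step 3: summation in progressions.}
By Lemma~\ref{lem:local}(2), the set $s_d\le Q$ is a union of residue classes on which $U_d$ is constant and to which Lemma~\ref{lem:divisor} applies. Their moduli are $O(Q^2)$ and have radical $Nd$. There are $O(Q^C)$ classes in all, so the last error term of that lemma is negligible if $Q$ is a sufficiently small power of $T$. The main term is
\begin{equation}\label{eq:model}
 \kappa\vol(\Bf)(\log T)^k\sum_e\varepsilon_{e,\infty}(\Bf)\sum_d\Pi(Nd)\int_{s_d\le Q}U_d\prod_{p\mid Nd}\varepsilon_{e,p}\dd g .
\end{equation}

To treat the first error term, put $w_p=|\psi_p-\rs_p|$ on $\mathcal O_p$ and $w_p=\psi_p+\rs_p$ elsewhere. Then $|U_d|\le\prod_{p\mid N}\psi_p\prod_{p\mid d}w_p$. Lemma~\ref{lem:integrals} gives
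\[
 \int w_p\dd g\le\frac1p+O\Big(p^{-5/4}+\frac{\one_{p\le y}}p\Big),\qquad\int v_p(R)w_p\dd g\ll p^{-5/4}.
\]
Using Lemma~\ref{lem:local}(1) for $p\mid N$, we obtain
\[
 \sum_{d\le Q}\int|U_d|\log(2R_{Nd}/\xi)\dd g\ll\log(2/\xi)(\log T)(\log\log T)^C .
\]
This error term thus contributes $O(\vol(\Bf)\log(2/\xi)(\log T)^k(\log\log T)^C)$, which is acceptable.

\emph{Step 4: resummation.}
We have $\Pi(Nd)\ll\prod_{p\mid d}2$. Bound $\one[s_d>Q]$ by $(s_d/Q)^c$, and use \eqref{eq:Ubound}, \eqref{eq:rankin}, \eqref{eq:konyagin} and Lemma~\ref{lem:integrals}(1). This shows that removing the condition $s_d\le Q$ changes the sum over $d$ in \eqref{eq:model} by $O(ZT^\epsilon Q^{-c})$, and that the completed sum converges absolutely.

Now insert the definition of $U_d$. By Lemma~\ref{lem:local}(3), we have $(1-1/p)^k\int\rs_p\varepsilon_{e,p}\dd g=\ell_p$. So the term belonging to $(d,u)$ depends on $d$ only through $\mu(d/u)$. Sum over the $d$ dividing a product of initial primes, and let this product grow. The sum telescopes to
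\[
 \sum_{m\le Z}b_e(m),\qquad b_e(m)=\prod_p\Big(1-\frac1p\Big)^k\int_{I_p=p^{v_p(m)}}\psi_p\,\varepsilon_{e,p}\dd g .
\]

\emph{Step 5: the sum over the index.}
For $p>y$, the functions $\psi_p$ and $f_p^*$ differ only on $\mathcal O_p$. By Lemma~\ref{lem:integrals}(2), replacing $\psi_p$ by $f_p^*$ multiplies all $b_e(m)$ by $1+O(1/y)$. For $p\nmid N$, the sign $\varepsilon_{e,p}$ can be dropped. The local factors $b_{p,j}=(1-1/p)^k\int_{I_p=p^j}f_p^*\dd g$ are then non-negative and independent of $T$. By Lemma~\ref{lem:integrals},
\[
 b_{p,0}=\ell_p+O(p^{-5/4}),\qquad b_{p,1}=\frac1p+O(p^{-5/4}),\qquad\sum_{j\ge2}b_{p,j}\ll p^{-5/4}.
\]
Hence $\zeta(1+s)^{-1}\prod_{p\nmid N}\sum_jb_{p,j}p^{-js}$ extends continuously to $s\ge0$, with the value at $0$ given by its Euler product. The Hardy--Littlewood--Karamata theorem shows that the coefficients up to $Z$ sum to this value times $\log Z$, up to $o(\log T)$. The factors for $p\mid N$ are absolutely summable by Lemma~\ref{lem:local}(1). Convolving with them gives
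\[
 \sum_{m\le Z}b_e(m)=c_e(F)\log Z+o(\log T).\qedhere
\]
\end{proof}

\section{Completion of the proof}\label{sec:end}

\subsection{The places dividing $N\infty$}

Put
\[
 \Sigma(T)=\sum_{\substack{T<M_\infty(g)\le2T\\ J_\infty(g)I(g)\le M_\infty(g)^\delta}}\frac{f_\infty(g)\Sf(g)}{M_\infty(g)^{n+1}} .
\]

\begin{prop}\label{prop:dyadic}
If $0<\delta<\eta/(2r)$, then
\[
 \Sigma(T)=\Big(2\log2\cdot\kappa\delta\,|E|\int_{X(\A)^{\Br}}\varphi\dd\tau+o(1)\Big)(\log T)^{k+1}.
\]
\end{prop}

\begin{proof}
Since $M_\infty(g)\asymp|g|$, we can apply Proposition~\ref{prop:sum} with a constant multiple of $T$. Put $m(g)=\min\{|\Delta|/M_\infty^{2n-2},|R|/M_\infty^r\}$, and fix a small $\xi_0>0$ and a large $j_0$. Let $\omega\colon\PP^n(\R)\to[0,1]$ be continuous, with $\omega=1$ where $m\ge2\xi_0$ and $\omega=0$ where $m\le\xi_0$.

First replace $f_\infty$ by $\omega f_\infty$, and $f_p$ by $F_p=f_p\one[j_p\le j_0]$ for $p\mid N$. These weights are allowed by Lemma~\ref{lem:local}. On the support of $\omega$, the condition on $I$ lies between two conditions $I\le Z$ with $Z\asymp T^\delta$. Cover the range by cubes whose side is a small multiple of $T$, and apply Proposition~\ref{prop:sum}. By uniform continuity, the modified sum divided by $(\log T)^{k+1}$ tends to
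\begin{equation}\label{eq:limit}
 \kappa\delta\sum_ec_e(F)\int_{1<M_\infty\le2}\omega f_\infty\varepsilon_{e,\infty}M_\infty^{-n-1}\dd g .
\end{equation}

If $e\notin E$, then $\Q(\sqrt{a_e})$ is ramified at some $p\mid N$. Multiplying $g$ by a unit $\lambda$ with $(a_e,\lambda)_p=-1$ shows that $c_e(F)=0$. For $e\in E$, apply Lemma~\ref{lem:measure}, noting that $k+3=\rho+1$. By Lemma~\ref{lem:brauer}, the function $\sum_{e\in E}\prod_v\varepsilon_{e,v}\circ\nu$ is $|E|$ times the indicator function of $X(\A)^{\Br}$. So \eqref{eq:limit} tends to the asserted constant as $\xi_0\to0$ and $j_0\to\infty$.

It remains to bound what was removed. By Lemma~\ref{lem:local}(1), we may replace $f_\infty$ by $J_\infty\mathcal L^n$, and $f_p$ for $p\mid N$ by the function $I_p(1+j_p)^n$ on primitive vectors. We impose in addition either $m\le2\xi_0$, or $j_p>j_0$ for one $p\mid N$. Let $F$ now denote the resulting weights at the finite places.

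The summation condition implies $I\ll T^\delta$ and $|\Delta|\gg T^{2n-2-2\delta}$, and each term is $O(T^{-n-1+\delta+\epsilon})$. If $|R|\le T^{r-2r\delta}$, then some linear factor of $R$ is at most $T^{1-2\delta}$. This holds for $O(T^{n+1-2\delta})$ polynomials, which contribute $o(1)$.

Cover the other polynomials by a grid of cubes of side $\asymp T^{1-\eta}$. Since $\eta>2r\delta$, the functions $\Delta$, $R$ and $M_\infty$ vary by factors $1+o(1)$ on each cube that we use. Proposition~\ref{prop:sum} applies with $\log(2/\xi)\asymp\mathcal L$. As $J_\infty\mathcal L^{n+1}$ is locally integrable, the contribution is
\[
 \ll(\log T)^{k+1}\Big(c_0(F)\int J_\infty\mathcal L^n\dd g+o(1)\Big).
\]
The integral is over $1/2\le M_\infty\le3$, and in the first case it is restricted to $m\le3\xi_0$. The implied constant is independent of $\xi_0$ and $j_0$. By Lemma~\ref{lem:local}(1), the integral tends to $0$ with $\xi_0$ in the first case, and $c_0(F)\to0$ as $j_0\to\infty$ in the second.
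\end{proof}

\subsection{Proof of the equidistribution theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $V$ is the disjoint union of the sets $C_g(K_g)$, where $g$ runs over the polynomials in Proposition~\ref{prop:fibre} up to sign. Sum that proposition over those $g$ with $M_\infty(g)\le Y$ and $J_\infty I\le M_\infty^\delta$. The error terms total $O(B)$ if $B\ge Y^{C_0}$, where $C_0$ depends only on $\pi$ and $n$. The main terms total $\frac B4\sum_{j\ge1}\Sigma(2^{-j}Y)$. By Proposition~\ref{prop:dyadic} and \eqref{eq:beta},
\begin{equation}\label{eq:twoparam}
 \sum_{\substack{P\in V,\ H_0(P)\le B\\ T(P)\le Y,\ J(P)\le T(P)^\delta}}\varphi(P)
 =\Big(\frac{\kappa\delta}{\iota\rho}\,\beta(X)\int_{X(\A)^{\Br}}\varphi\dd\tau+o(1)\Big)B(\log Y)^\rho
\end{equation}
as $Y\to\infty$, uniformly for $B\ge Y^{C_0}$. Neither $C_0$ nor $\eta$ depends on $N$ or $\varphi$. Take $\theta_0<\min\{1/C_0,\eta/(2r)\}$.

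Our test functions include the constant $1$ and span a dense space of continuous functions on $\Sym^nS(\A)$. So any weak limit of the normalized counting measures in \eqref{eq:twoparam} has the same image in $\Sym^nS(\A)$ as the measure on the right. At each place, the locus of non-reduced subschemes is $\tau_v$-null and is the preimage of its image. Off these loci, the Hilbert--Chow map is a homeomorphism onto its image. The two measures therefore agree, and \eqref{eq:twoparam} holds for every continuous $\varphi$ on $X(\A)$.

Any anticanonical height has the form $H=hH_0$ with $h$ positive and continuous on $X(\A)$, and $\tau_H=h^{-1}\tau$. As in \cite[Prop.~3.3]{Pey95} and \cite[App.~A]{BDW26}, we reduce to the case of constant $h$. Choose a partition of unity such that $h$ varies by a factor at most $1+\epsilon$ on each support, and apply \eqref{eq:twoparam} with constant multiples of $B$. This proves \eqref{eq:twoparam} for $H$ and $\tau_H$ when $Y\asymp B^\theta$.

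Finally, let $\varphi\ge0$. The sum in the theorem is at most the sum in \eqref{eq:twoparam} for $H$ with $Y=B^\theta$. It is at least the sum with $Y=(\epsilon B)^\theta$ over the points with $\epsilon B<H(P)\le B$. Letting $\epsilon\to0$ proves the formula. The Brauer--Manin set is open and closed by Lemma~\ref{lem:brauer}, and $\tau_H$ has full support, so the limit measure is non-zero whenever $X(\A)^{\Br}\ne\emptyset$.
\end{proof}

\subsection{Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
The closure of a thin set in $X(\A)$ is a null set for the Tamagawa measure; see \cite[Thm.~1.2]{BL19} and its proof. Apply Theorem~\ref{thm:main} to a continuous $\varphi\colon X(\A)\to[0,1]$ that is supported in the complement of this closure in $\mathcal W\cap X(\A)^{\Br}$ and has positive integral.

For the assertion about the hypothesis, note that every smooth rational fibre of $\pi$ contains a subscheme of length $2$, and that a rational point of $S$ supports subschemes of every length. In both cases $X(\Q)\ne\emptyset$.
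\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dp}]
The planes through a line on a smooth cubic surface define a conic bundle with $r=5$, and the surface has rational points. In the second case, $r\le7$. Both statements follow from Corollary~\ref{cor:lower}.
\end{proof}

\end{document}
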